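\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proc}{Procedure}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{C}_{\mathcal{S}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\I}[1]{\mathbf{I}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\title{Testing multiple families of hypotheses after arbitrary selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $R$ out of $m$ independent families of hypotheses are selected by a
simple rule, testing each of them at level $Rq/m$ keeps the expected average
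error over the selected families at most $q$, as shown by Benjamini and
Bogomolov. We remove the condition on the selection rule, which need not even
be known, and still allow any valid procedure inside the families. For error
measures in $[0,1]$, control is obtained with a randomized level of at least
$Rq/(mL)$, where $L=\min\{\log m,\ \log(1/q)+\log\log(1/q)\}+O(1)$. This
factor is optimal up to an additive constant for all $m$ and all $q\le1/2$.
The result and its optimality extend to dependent families; under arbitrary
dependence the best factor is exactly the $m$th harmonic number. Deterministic
levels depending only on $R$ asymptotically lose a further factor $e$. For
independent families whose error increases with the level, we characterize the
valid deterministic levels exactly. Finally, the factor can be brought close
to 1 when $Rq$ is large.
\end{abstract}

\section{Introduction}
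Large studies often test hypotheses that come in families, such as the voxels
of a brain region, the genes of a pathway, or the associations of one genetic
variant. Only some families are followed up, and the choice is made after
looking at the data, often without a rule fixed beforehand. In the study of
Stein et al.\ (2010), as described by Benjamini and Bogomolov (2011), two
findings passed the formal screening, yet five variants out of 448,293 were
carried forward. We ask at what level the selected families can be tested when
nothing is assumed about how they were chosen.

Let $P_i$ be the vector of p-values of family $i$, $i=1,\ldots,m$, and let
$\bP=(P_1,\ldots,P_m)$. Each family comes with a testing procedure that can be
applied to $P_i$ at any level $\alpha\in(0,1]$. Let $\cC_i(\alpha)\geq0$
measure the errors it would make. Throughout, the procedures are valid:
\begin{equation}\label{valid}
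E\,\cC_i(\alpha)\leq\alpha\qquad\text{for all }i\text{ and }\alpha .
\end{equation}
The indicator of at least one false rejection gives the family-wise error rate
(FWER), the false discovery proportion (FDP) gives the false discovery rate
(FDR), and the number of false rejections gives the per-family error rate. Let
$\cS\subseteq\{1,\ldots,m\}$ be the random set of selected families and
$R=|\cS|$. If family $i\in\cS$ is tested at level $A_i$, the average error
over the selected families is
\[
\CS=\frac{\sum_{i\in\cS}\cC_i(A_i)}{\max(R,1)},
\]
and the goal is $E(\CS)\leq q$.

This criterion is due to Benjamini and Bogomolov (2011), who built on the work
of Benjamini and Yekutieli (2005) on selected confidence intervals. A rule
$\cS(\bP)$ is \emph{simple} if no change of $P_i$ that keeps family $i$
selected can alter $R$. Their main theorem says that, for independent families
and a simple rule, $A_i=Rq/m$ achieves the goal with any valid procedures. For
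other rules they replace $R$ by $R_{\min}$, the least number of selections
obtainable by such a change. Computing $R_{\min}$ requires knowing what would
have been selected on data that were not observed, and the result may be far
below $R$. For an investigator who follows up a single outstanding family if
there is one, and a long list otherwise, $R_{\min}=1$.

For nested confidence intervals there is a remedy that covers all rules: the
level $Rq/(mH_m)$, where $H_m=\sum_{k=1}^m1/k$ (Benjamini and Yekutieli,
2005). Its cost grows without bound in $m$. It also relies on the error being
nondecreasing in the level, which the FDP is not. The next example shows that
under (\ref{valid}) alone this remedy fails, even for independent families.

\begin{ex}\label{ex1}
Each family has $m$ true null hypotheses, and all p-values $p_{ik}$ are
independent and uniform. The selected families are tested at level $cR/m$. At
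level $ck/m$ the procedure tests only hypothesis $k$, rejecting it if
$p_{ik}\leq ck/m$. This is a weighted Bonferroni procedure, so it controls the
FWER. Let $\kappa$ be the first $k$ for which some family has
$p_{ik}\leq ck/m$, and select $\kappa$ families including such a family.
Appendix A shows that
\begin{equation}\label{exbound}
E(\CS)\geq\sum_{k=1}^m\frac{1-e^{-ck}}{k}\,e^{-ck(k-1)/2}.
\end{equation}
Take $m=1000$ and $q=0.05$. The sum exceeds $0.25$ for $c=q$, and it still
exceeds $0.09$ for $c=q/H_m$.
\end{ex}

Our main result, Theorem \ref{main}, restores control by rounding $R$
\emph{upwards} at random before computing the level. It holds for every
selection rule and every valid procedure. For independent families and errors
in $[0,1]$ its cost is bounded in $m$, and dependence enters only through the
logarithm of a variance bound. Theorem \ref{lower} shows that this cost is
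optimal up to an additive constant. Theorem \ref{known} treats known rules and
contains the theorem of Benjamini and Bogomolov as a special case. Section
\ref{secdet} determines what can be done without randomization, and Section
\ref{secmany} shows that the cost vanishes when many families are selected.

\section{Adjusted testing after arbitrary selection}
From now on $\cS$ is any random subset of $\{1,\ldots,m\}$; it may depend on
information other than $\bP$. We describe the dependence across families by a
single number.

\begin{defn}[Dispersion]
Let $Y(\alpha)=\sum_{i=1}^m\cC_i(\alpha)$, and let $D$ be a positive integer.
The errors have dispersion at most $D$ if $\Var Y(\alpha)\leq Dm\alpha$ for
all $\alpha$. The value $D=\infty$ means that nothing is assumed.
\end{defn}

If the errors lie in $[0,1]$, as for the FWER and the FDR, each covariance in
$\Var Y(\alpha)$ is at most $E\{\cC_i(\alpha)\cC_l(\alpha)\}\leq\alpha$. Hence
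pairwise independent families have dispersion at most 1. More generally, the
dispersion is at most $D$ if each family is pairwise independent of all but at
most $D-1$ of the others. The per-family error rate of the Bonferroni
procedure has $D=1$ when the null p-values are pairwise independent.

The following procedure has parameters $c\in(0,1/2]$, $K\in\{1,\ldots,m\}$ and
$\rho\in(1,2]$.

\begin{proc}[Rounded adjustment]\label{proc1}\mbox{}
\begin{enumerate}
\item Select the families in any way. If $R=0$, stop.
\item Draw $W$ uniformly on $(0,1)$, independently of the data and of the
selection, and put
\[
J=\begin{cases}
\min(\lfloor R/W\rfloor,K)&\text{if }R\leq K,\\
\min\{K\rho^j:\ K\rho^j\geq R,\ j=1,2,\ldots\}&\text{if }R>K.
\end{cases}
\]
\item Test every selected family at level $cJ/m$.
\end{enumerate}
\end{proc}

Since $R\leq J\leq2m$, the level lies between $cR/m$ and 1. The rounding
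$\lfloor R/W\rfloor$ is taken from Xu and Ramdas (2023). They use it, with
$K=m$, to gain power over harmonic corrections that are already valid. Here it
serves to make the adjustment valid, and stopping it at $K$ removes the growth
in $m$.

\begin{thm}\label{main}
Let $0<q\leq1/2$, and suppose the errors satisfy (\ref{valid}) and have
dispersion at most $D\leq\infty$. Let $L\geq1$ be the solution of
\begin{equation}\label{defL}
L=\min\{H_m,\ \log(DL/q)+4\}.
\end{equation}
Take $c=q/L$ and $\rho=3/2$, with $K=m$ if $L=H_m$ and $K=\lceil3D/c\rceil$
otherwise. Then Procedure \ref{proc1} tests the selected families at a level
of at least $Rq/(mL)$, and $E(\CS)\leq q$ for every selection rule.
\end{thm}

\begin{rem}
The solution exists and is unique because $x-\log x$ increases from 1 to
$\infty$ on $[1,\infty)$. It satisfies
\[
L=\min\{\log m,\ \log(D/q)+\log\log(D/q)\}+O(1),
\]
uniformly in $m$, $D$ and $q$. For $D=1$ and $q=0.05$ we have $L<9.22$ for
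all $m$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
If $L<H_m$, then $\log m\geq H_m-1>\log(D/c)+3$. So $K\leq m$, and the
procedure is well defined.

Let $\cF$ be the $\sigma$-field generated by the data and the selection. On
$\{1\leq R\leq K\}$ we have $\Pr(J\geq j\mid\cF)=R/j$ for $j=R,\ldots,K$.
Therefore, for any nonnegative $\cF$-measurable $f(1),\ldots,f(K)$,
\begin{equation}\label{identity}
E\left(\frac{f(J)}{R}\,\Big|\,\cF\right)
=\sum_{j=R}^{K-1}\frac{f(j)}{j(j+1)}+\frac{f(K)}{K}
\end{equation}
on this event. The selection affects the right side only through the lower
limit of the sum.

Put $Z(x)=Y(cx/m)/(cx)$. Then $EZ(x)\leq1$ and $\Var Z(x)\leq D/(cx)$.
Adding the errors of the families that were not selected gives, for $R\geq1$,
\begin{equation}\label{all}
\CS\leq\frac{Y(cJ/m)}{R}=c\,\frac{J}{R}\,Z(J).
\end{equation}
By (\ref{identity}), on $\{1\leq R\leq K\}$,
\begin{equation}\label{small}
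E(\CS\mid\cF)\leq c\left\{\sum_{j=R}^{K-1}\frac{Z(j)}{j+1}+Z(K)\right\}.
\end{equation}
If $L=H_m$, then $K=m$. Extending the sum down to $j=1$ and taking
expectations gives $E(\CS)\leq cH_m=q$.

For general $K$ and $\rho$, let $n\geq0$ be the least integer with
$K\rho^n\geq m$, and define
\[
X=\max_{0\leq j\leq n}\{Z(K\rho^j)-1\}_+ .
\]
In (\ref{small}) we have $Z(K)\leq\rho(1+X)$. On $\{R>K\}$ we have
$J\leq\rho R$, so (\ref{all}) gives $\CS\leq c\rho(1+X)$. Thus for any
$r\in\{1,\ldots,K\}$, on $\{R\geq r\}$,
\[
E(\CS\mid\cF)\leq c\left\{\sum_{j=r}^{K-1}\frac{Z(j)}{j+1}+\rho(1+X)\right\}.
\]
This bound does not involve the selection, and it yields
\begin{equation}\label{general}
E(\CS\I{R\geq r})\leq c\{H_K-H_r+\rho(1+EX)\}.
\end{equation}
Since $\{Z(x)-1\}_+\leq|Z(x)-EZ(x)|$,
\begin{equation}\label{varX}
(EX)^2\leq\sum_{j=0}^n\Var Z(K\rho^j)\leq\frac{D\rho}{(\rho-1)cK}.
\end{equation}

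Now let $L<H_m$, $\rho=3/2$, $K=\lceil3D/c\rceil$ and $r=1$. Then $EX\leq1$,
so $\rho(1+EX)\leq3$. By the convexity of $1/x$, and because $D/c\geq2$,
\[
H_K-1\leq\int_{3/2}^{K+1/2}\frac{dx}{x}\leq\log(2D/c+1)\leq\log(D/c)+1 .
\]
Hence $E(\CS)\leq c\{\log(D/c)+4\}=cL=q$.
\end{proof}

We next show that an adjustment of this size is necessary. The lower bound
applies to all ways of choosing the levels, including those that use the data,
randomization, or full knowledge of the selection rule.

\begin{thm}\label{lower}
Let $0<q\leq1/2$ and $L'\geq1$. Consider a method that always tests each
selected family at a level of at least $Rq/(mL')$, and let the error-rate be
the FWER.
\begin{enumerate}
\item[(1)] If $E(\CS)\leq q$ for every selection rule whenever the families
are independent, then
\[
L'\geq\min\{H_m,\ \log(L'/q)\}-1 .
\]
\item[(2)] If $E(\CS)\leq q$ for every selection rule whenever the dispersion
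is at most $D$, then
\[
L'\geq\min\{H_m,\ \log(DL'/q)-\log2\}.
\]
\end{enumerate}
In both cases $L'>L-8$, where $L$ is given by (\ref{defL}), with $D=1$ in case
(1). If $D=\infty$, then $L'\geq L=H_m$.
\end{thm}

\begin{proof}
Put $c=q/L'$. Let family $i$ consist of one true null hypothesis, rejected at
level $\alpha$ if $p_i\leq\alpha$. Let $\kappa=\lceil m\min_ip_i/c\rceil$. For
an integer $n\leq m$ chosen below, select the $\kappa$ families with the
smallest p-values if $\kappa\leq n$, and none otherwise. The method makes an
error in every selected family with $p_i\leq c\kappa/m$.

(1) Take independent uniform p-values and $n=\min(m,\lfloor1/c\rfloor)$. Then
$\CS\geq1/\kappa$ on $\{\kappa\leq n\}$, and
$\Pr(\kappa>k)=(1-ck/m)^m\leq e^{-ck}$ for $k\leq n$. By Lemma \ref{first} in
Appendix A,
\[
q\geq E(\CS)\geq c\sum_{k=1}^n\frac{e^{-ck}}{k}\geq c(H_n-cn)\geq c(H_n-1).
\]
As $H_n\geq\log(n+1)$, we have $H_n\geq\min\{H_m,\log(1/c)\}$, which proves
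the claim.

(2) We use a construction of the type given by Guo and Rao (2008), with the
number of simultaneous errors capped at $D$. Put $s_k=\min(k,D)$ and
$a_k=\sum_{j=1}^kc/s_j$. Let $n$ be the largest $k\leq m$ with $a_k\leq1$.
Take disjoint events of probabilities $c/s_k$, $k=1,\ldots,n$. On the $k$th
event give the p-value $ck/m$ to a uniformly chosen set of $s_k$ families. All
other p-values equal 1.

Then $\Pr(p_i=ck/m)=c/m$ for $k\leq n$, so the p-values are valid. The
variable $Y(1)$ is constant, and for $\alpha<1$,
\[
E\,Y(\alpha)^2=\sum_{k\leq n:\ ck\leq m\alpha}cs_k\leq Dm\alpha .
\]
So the dispersion is at most $D$. On the $k$th event $\kappa=k$ and
$\CS\geq s_k/k$. Hence $q\geq E(\CS)\geq cH_n$, which gives $L'\geq H_n$ and
$cH_n\leq1/2$.

If $n=m$ we are done. Otherwise $a_{n+1}>1$. This forces $n+1>D$, since for
$n+1\leq D$ we would have $a_{n+1}=cH_{n+1}\leq3/4$. Therefore
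\[
1<a_{n+1}=c(H_D-1)+\frac{c(n+1)}{D}\leq\frac12+\frac{c(n+1)}{D},
\]
and $L'\geq\log(n+1)>\log\{D/(2c)\}$, as required.

Finally, suppose $u=L-L'>1$. Then $L'<H_m-1$, so in both cases
$L'\geq\log(DL'/q)-1$. By (\ref{defL}), $u\leq\log(L/L')+5\leq\log(1+u)+5$,
which implies $u<8$.
\end{proof}

When the rule $\cS(\bP)$ is known, the rounding can be restricted to the
values of $R$ that a single family can bring about. Let $\bP^{(i)}$ denote the
p-values outside family $i$. Let $R_{\min}^{(i)}$ and $R_{\max}^{(i)}$ be the
least and greatest values of $R$ as $P_i$ varies, with $\bP^{(i)}$ fixed and
family $i$ selected.

\begin{proc}[Rounded adjustment for a known rule]\label{proc2}
Select the families and draw $W$ as in Procedure \ref{proc1}. Test each
$i\in\cS$ at level
\[
\frac{q}{mL_i}\,\min\bigl(\lfloor R/W\rfloor,R_{\max}^{(i)}\bigr),
\qquad\text{where }L_i=1+H_{R_{\max}^{(i)}}-H_{R_{\min}^{(i)}} .
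\]
\end{proc}

\begin{thm}\label{known}
If the families are independent, then for every selection rule $\cS(\bP)$ and
all errors satisfying (\ref{valid}), Procedure \ref{proc2} has $E(\CS)\leq q$.
The level of family $i$ is at least $Rq/(mL_i)$, and
$L_i\leq1+\log(R_{\max}^{(i)}/R_{\min}^{(i)})$.
\end{thm}

\begin{proof}
Fix $i$ and condition on $\bP^{(i)}$. If family $i$ cannot be selected, it
contributes nothing to $\CS$. Otherwise $r=R_{\min}^{(i)}$, $K=R_{\max}^{(i)}$
and $c=q/L_i$ are constants, and $r\leq R\leq K$ whenever $i\in\cS$. By
(\ref{identity}), the contribution of family $i$, averaged over $W$, is at
most
\[
\sum_{j=r}^{K-1}\frac{\cC_i(cj/m)}{j(j+1)}+\frac{\cC_i(cK/m)}{K}.
\]
By independence and (\ref{valid}), its conditional expectation is at most
$cL_i/m=q/m$. Summing over $i$ gives $E(\CS)\leq q$. The other claims follow
from $\lfloor R/W\rfloor\geq R$ and $H_K-H_r\leq\log(K/r)$.
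\end{proof}

\begin{rem}
For a simple rule $R_{\min}^{(i)}=R_{\max}^{(i)}=R$. The level is then $Rq/m$,
with no randomization, and we recover Theorem 2.1 of Benjamini and Bogomolov
(2011). For other rules, their $R_{\min}$ adjustment can fall short of $Rq/m$
by the factor $R_{\max}^{(i)}/R_{\min}^{(i)}$, whereas Procedure \ref{proc2}
falls short by at most one plus its logarithm. Their level can be the larger
one when $R$ is close to $R_{\min}^{(i)}$.
\end{rem}

\section{Adjustment without randomization}\label{secdet}
In this section the families are independent, the errors lie in $[0,1]$, and
the selected families are tested at level $\alpha_R$, for a fixed sequence
$\alpha_1,\ldots,\alpha_m$. Call the errors \emph{monotone} if each
$\cC_i(\alpha)$ is nondecreasing in $\alpha$. This holds for the FWER of any
procedure whose rejection set grows with the level. For monotone errors the
problem has an exact solution. Randomization can also be avoided for the
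procedure of Benjamini and Hochberg (1995), BH hereafter, although its FDP is
not monotone.

\begin{thm}\label{mono}
Let $N(\alpha)$ be the number of values not exceeding $\alpha$ among $m$
independent uniform variables on $(0,1)$.
\begin{enumerate}
\item[(1)] The largest value of $E(\CS)$, over all selection rules and all
independent families with monotone errors in $[0,1]$ satisfying
(\ref{valid}), is
\begin{equation}\label{exact}
E\max_{1\leq k\leq m}\min\left\{1,\frac{N(\alpha_k)}{k}\right\}.
\end{equation}
\item[(2)] Let $\alpha_k=ck/m$ with $0<c\leq1$. Then (\ref{exact}) is at most
$c\{1+\log(1/c)\}$. The same bound holds for $E(\CS)$, under every selection
rule, if the error is the FDP of the BH procedure and each null p-value is
independent of the collection of all other p-values.
\end{enumerate}
\end{thm}

The proof is in Appendix B. By part (1), a sequence of levels is valid for all
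rules and all monotone errors if and only if (\ref{exact}) is at most $q$. For
$q=0.05$, part (2) allows the level $Rq/(5.75\,m)$. For families of one
hypothesis, the bound in part (2) is essentially that of Su (2018) on the FDR
of compliant procedures. The additions here are the reduction of all monotone
errors to that case, and the treatment of BH inside the families.

For general procedures the randomization in Theorem \ref{main} cannot be
dropped without loss. Let $\Lambda=\log\min(m,1/c)$. The proof of that theorem
shows that random levels of at least $cR/m$ can achieve
$E(\CS)\leq c(\Lambda+4)$. Let $\Phi(m,c)$ be the corresponding quantity for
fixed levels: the infimum, over sequences with $\alpha_k\geq ck/m$ for all
$k$, of the supremum of $E(\CS)$ over all selection rules and all independent
families with errors in $[0,1]$ satisfying (\ref{valid}).

\begin{thm}\label{factore}
For $c\leq1/e$ we have $\Phi(m,c)\leq e\,c(\Lambda+4)$, and this bound is
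achieved by rounding $R$ up to a power of $e$. Moreover,
$\Phi(m,c)/(c\Lambda)\to e$ as $\Lambda\to\infty$.
\end{thm}

The proof is in Appendix C.

\section{Adjustment when many families are selected}\label{secmany}
The rule used in Theorem \ref{lower}(1) selects at most $1/c$ families. For
much larger selections the factor $L$ is unnecessary, and we can identify how
quickly the required factor tends to 1.

\begin{thm}\label{many}
Let $0<c\leq1/2$, $r\in\{1,\ldots,m\}$ and $t=cr$.
\begin{enumerate}
\item[(1)] Suppose the families are independent, the errors lie in $[0,1]$ and
satisfy (\ref{valid}), and $t\geq3$. For every selection rule, Procedure
\ref{proc1} with $K=r$ and $\rho=1+t^{-1/2}$ satisfies
$E(\CS\I{R\geq r})\leq cB(t)$, where
\[
B(t)=\left(1+\frac1{\sqrt t}\right)
\left(1+\sqrt{\frac{2u}{t}}+\frac{u}{3t}\right),
\qquad u=1+\log(1+\sqrt t).
\]
As $t\to\infty$, $B(t)=1+\{1+o(1)\}\sqrt{(\log t)/t}$.
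\item[(2)] Let $t\to\infty$ with $m\geq2r$. There are independent families, an
FWER-controlling procedure and a selection rule with $R\geq r$, such that
testing the selected families at a common level of at least $cR/m$, however
chosen, gives
\[
E(\CS)\geq c\left[1+\{1-o(1)\}\sqrt{\frac{(1-c)\log t}{t}}\,\right].
\]
\end{enumerate}
\end{thm}

The proof is in Appendix D. For example, $B(100)<1.40$ and $B(1000)<1.14$.

Smaller selections are covered by splitting $q$. Fix $\varepsilon\in(0,1/2)$,
put $c=(1-\varepsilon)q$, and choose $r$ in advance so that $cr\geq3$ and
$B(cr)\leq1+\varepsilon/2$. Use Theorem \ref{many} when $R\geq r$, and Theorem
\ref{main} with $\varepsilon q/2$ in place of $q$ when $R<r$. The two
contributions to $E(\CS)$ add up to at most $q$. Thus, under arbitrary
selection, a level of at least $(1-\varepsilon)Rq/m$ is available once $R$
exceeds a threshold of order $q^{-1}\varepsilon^{-2}\log(1/\varepsilon)$,
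whatever the number of families.

\begin{rem}
A slower rate holds under the dispersion condition alone. If $\tau=cr/D\geq1$,
take $K=r$ and $\rho=1+\tau^{-1/3}$. Then (\ref{general}) and (\ref{varX})
give $E(\CS\I{R\geq r})\leq c\{1+O(\tau^{-1/3})\}$.
\end{rem}

\section{Discussion}
Several works extend the adjustment $Rq/m$ in other directions. Gao, Hu and
Zhao (2024) formulate it for general bounded losses; their theorem for this
level assumes independence and a stable selection rule. Blanchard and Roquain
(2008) generalize the harmonic correction through shape functions, and
Bogomolov (2021) uses corrections of this kind for selected groups in
replicability analysis. Xu, Wang and Ramdas (2022) keep the level $Rq/m$ under
arbitrary selection and dependence, for confidence intervals built from
e-values. That restricts the procedure, and Theorem \ref{lower} shows that
some restriction is needed. Nguyen and Fithian (2025) control the FDR for
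individual hypotheses using a known dependency graph. Post hoc bounds, as in
Goeman and Solari (2011), also allow arbitrary selection, but they give
confidence statements on the number of true nulls in the selected set. The
results here apply to whatever valid procedure is already in use inside the
families, including resampling methods and methods for the FDR under
dependence within a family.

The factor $L$ is the price of allowing every rule. If a simple rule was fixed
in advance and the families are independent, the level $Rq/m$ should still be
used. When Procedure \ref{proc1} is used, $W$ must be drawn once, after the
selection is final.

Two gaps remain. The best factor is determined exactly under arbitrary
dependence, and for independent families with monotone errors in $[0,1]$, but
in general only up to an additive constant. The two bounds of Theorem
\ref{many} differ by the factor $\sqrt{1-c}$ in the second-order term. Note
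also that the lower bounds in Theorems \ref{factore} and \ref{many} use
procedures that switch between hypotheses as the level changes. Particular
procedures may allow a milder adjustment, as Theorem \ref{mono} illustrates.

\section{Appendix}
\subsection{Appendix A}
\begin{lem}\label{first}
Let $0=a_0\leq a_1\leq\cdots\leq a_n$ and $f_1\geq\cdots\geq f_n\geq0$. Let
$\kappa$ take values in $\{1,2,\ldots\}\cup\{\infty\}$, with
$\Pr(\kappa>k)\leq e^{-a_k}$ for $k\leq n$. Then
\[
E(f_\kappa\I{\kappa\leq n})\geq\sum_{k=1}^nf_k(e^{-a_{k-1}}-e^{-a_k})
\geq\sum_{k=1}^nf_k(a_k-a_{k-1})e^{-a_k}.
\]
\end{lem}

\begin{proof}
With $f_{n+1}=0$, the left side equals
$\sum_{k=1}^n(f_k-f_{k+1})\Pr(\kappa\leq k)$. Bound $\Pr(\kappa\leq k)$ below
by $1-e^{-a_k}$ and sum by parts. The second inequality follows from
$e^x-1\geq x$.
\end{proof}

In Example \ref{ex1}, $\CS\geq1/\kappa$ on $\{\kappa\leq m\}$, and
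\[
\Pr(\kappa>k)=\prod_{j=1}^k(1-cj/m)^m\leq e^{-ck(k+1)/2}.
\]
The lemma with $f_k=1/k$ gives (\ref{exbound}).

\subsection{Appendix B}
\begin{proof}[Proof of Theorem \ref{mono}]
(1) Let $T_1,\ldots,T_m$ be independent uniform variables, independent of
$\cF$. Define $U_i=\min\{\alpha_k:\ T_i<\cC_i(\alpha_k)\}$, with
$\min\emptyset=\infty$. By monotonicity, $U_i\leq\alpha_k$ if and only if
$T_i<\cC_i(\alpha_k)$. Hence $\Pr(U_i\leq\alpha_k\mid\cF)=\cC_i(\alpha_k)$,
and on $\{R\geq1\}$,
\[
\CS=E\left(\frac1R\sum_{i\in\cS}\I{U_i\leq\alpha_R}\,\Big|\,\cF\right)
\leq E\left(\max_k\min\Bigl\{1,\frac1k\sum_{i=1}^m\I{U_i\leq\alpha_k}\Bigr\}
\,\Big|\,\cF\right).
\]
The $U_i$ are independent, and by (\ref{valid}) each is stochastically at
least as large as a uniform variable. The maximum on the right is
nonincreasing in each $U_i$, so its expectation is at most (\ref{exact}).

For equality, let each family be one true null hypothesis with a uniform
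p-value, rejected at level $\alpha$ if the p-value is at most $\alpha$. Choose
a $k$ attaining the maximum in (\ref{exact}), and select the $k$ smallest
p-values.

(2) It suffices to treat BH. Indeed, the equality case just described is BH on
families of size one, so the bound on (\ref{exact}) follows.

Let family $i$ have $m_i$ hypotheses, and let $R_{ik}$ be the number that BH
rejects at level $\alpha_k$. Fix $x>0$. Let $\kappa$ be the largest $k$ with
$Y(\alpha_k)\geq xk$, or 0 if there is none. Let $G_{ij}$ be the event that
$\kappa\geq1$ and hypothesis $j$ of family $i$ is rejected at level
$\alpha_\kappa$. Then
\begin{equation}\label{loo}
x\Pr(\kappa\geq1)\leq E\left(\frac{Y(\alpha_\kappa)}{\kappa};\ \kappa\geq1\right)
=\sum_{i=1}^m\ \sum_{j\text{ null}}
E\left(\frac{1}{\kappa R_{i\kappa}};\ G_{ij}\right).
\end{equation}

We now use the familiar leave-one-out argument for BH. Let $T_{ij}$ be the
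value of $\kappa R_{i\kappa}$ after $p_{ij}$ is replaced by 0, taken to be 0
if the new $\kappa$ is 0. For a true null, $T_{ij}$ is independent of
$p_{ij}$. On $G_{ij}$ the hypothesis is rejected at every level $\alpha_k$
with $k\geq\kappa$. Lowering a rejected p-value does not change the BH
rejection set, so the replacement leaves $R_{ik}$ and $Y(\alpha_k)$ unchanged
for all $k\geq\kappa$. As $\kappa$ is the \emph{largest} index with its
defining property, it is unchanged too.

Thus on $G_{ij}$ we have $T_{ij}=\kappa R_{i\kappa}\geq1$ and
$p_{ij}\leq cT_{ij}/(mm_i)$. Conditioning on $T_{ij}$ shows that each term in
the double sum in (\ref{loo}) is at most $c/(mm_i)$. Hence
\[
\Pr\Bigl(\max_kY(\alpha_k)/k\geq x\Bigr)\leq c/x .
\]
Since $\CS\leq\min\{1,\max_kY(\alpha_k)/k\}$, we obtain
$E(\CS)\leq\int_0^1\min(1,c/x)\,dx=c\{1+\log(1/c)\}$.
\end{proof}

\subsection{Appendix C}
\begin{proof}[Proof of Theorem \ref{factore}]
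\emph{Upper bound.} Take $\alpha_k=ce^{\lceil\log k\rceil}/m\leq1$. As in
(\ref{all}),
\[
\CS\leq e\,c\max_{0\leq j\leq\lceil\log m\rceil}Z(e^j).
\]
If $m\leq1/c$, there are at most $\Lambda+2$ terms, each with mean at most 1.
If $m>1/c$, there are at most $\Lambda+1$ terms with $j<\Lambda$. As in
(\ref{varX}), the maximum of the remaining terms has mean at most
\[
1+\Bigl(\sum_{j\geq\Lambda}\frac1{ce^j}\Bigr)^{1/2}
\leq1+\sqrt{\frac{e}{e-1}}<3 .
\]
In both cases $E(\CS)\leq e\,c(\Lambda+4)$.

\emph{Lower bound.} Fix any sequence with $\alpha_k\geq ck/m$. Put
$K=\lfloor e^\Lambda/\Lambda^2\rfloor$, and let $\Lambda$ be so large that
$1<\Lambda<K\leq m$. Let $1=k_1<\cdots<k_n\leq K$ be the indices at which
$\alpha_1,\ldots,\alpha_K$ attains a new strict maximum, and put
$k_{n+1}=K+1$. Then
\[
\alpha_{k_j}\geq\alpha_{k_{j+1}-1}\geq c(k_{j+1}-1)/m,\qquad j=1,\ldots,n.
\]

Let $w_j=(k_{j+1}-1)/k_j$ and $w=\sum_jw_j$. If $k_{j+1}>\Lambda$, the
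inequality $x\geq e\log x$ gives
$w_j\geq e(1-1/\Lambda)\log(k_{j+1}/k_j)$. The first such $j$ has
$k_j\leq\Lambda$. Summing over these $j$,
\[
w\geq T:=e(1-1/\Lambda)\log(K/\Lambda).
\]
Here $T\leq e\Lambda$ and $T/\Lambda\to e$. Define
$\gamma_j=(T/w)\,ck_jw_j/m$, so that $\gamma_j\leq\alpha_{k_j}$.

Give each family $n$ true null hypotheses, with all p-values $p_{ij}$
independent and uniform. At level $\alpha_{k_j}$ the procedure tests only
hypothesis $j$, rejecting it if $p_{ij}\leq\gamma_j$. At all other levels it
rejects nothing. The levels $\alpha_{k_j}$ are distinct, so this is well
defined, and it controls the FWER. Let $\kappa$ be the first $j$ for which
some family has $p_{ij}\leq\gamma_j$. Select $k_\kappa$ families including
such a family, and none if there is no such $j$.

Then $\CS\geq1/k_\kappa$ on $\{\kappa\leq n\}$, and
$\Pr(\kappa>j)\leq e^{-a_j}$ with $a_j=m(\gamma_1+\cdots+\gamma_j)$. Since
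$k_j\leq K$ and $cK\leq\Lambda^{-2}$, we have $a_n\leq cKT\leq e/\Lambda$.
Lemma \ref{first} gives
\[
E(\CS)\geq e^{-a_n}\sum_{j=1}^n\frac{m\gamma_j}{k_j}
\geq cT\exp(-e/\Lambda)=\{e-o(1)\}\,c\Lambda .
\]
This bound does not depend on the sequence of levels.
\end{proof}

\subsection{Appendix D}
\begin{proof}[Proof of Theorem \ref{many}]
(1) Put $\delta=t^{-1/2}$. By (\ref{general}) with $K=r$, it suffices to show
that $EX\leq\sqrt{2u/t}+u/(3t)$. Let $h(x)=(1+x)\log(1+x)-x$ for $x\geq0$. We
use two standard facts (Boucheron, Lugosi and Massart, 2013, Chapter 2).
First, a sum $Y$ of independent $[0,1]$-valued variables with $EY\leq\lambda$
satisfies $\Pr\{Y\geq\lambda(1+x)\}\leq e^{-\lambda h(x)}$. Second,
$h^{-1}(y)\leq\sqrt{2y}+y/3$.

Apply the first fact with $\lambda=t\rho^j\geq t(1+j\delta)$. For $v\geq1$,
\[
\Pr\{t\,h(X)\geq v\}\leq\sum_{j\geq0}e^{-v(1+j\delta)}
=\frac{e^{-v}}{1-e^{-\delta v}}
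\leq e^{-v}\Bigl(1+\frac1\delta\Bigr)=e^{-(v-u+1)} .
\]
As $t\geq3$, we have $u-1\geq1$. Integrating this bound over $v\geq u-1$ gives
$t\,Eh(X)\leq u$. By convexity $EX\leq h^{-1}(u/t)$, and the second fact
completes the proof.

\medskip
(2) \emph{The construction.} All limits are as $t\to\infty$. Put
\[
\eta=\sqrt{\frac{\log t}{t}},\qquad\delta=\eta\log t,\qquad
n=\Bigl\lfloor\frac1{\delta\log t}\Bigr\rfloor=t^{1/2-o(1)},\qquad
\mu=r\Bigl(1-\frac1{\log t}\Bigr).
\]
For $b=0,\ldots,n$ let $k_b=r+b\lceil r\delta\rceil$ and $\beta_b=ck_b/m$, and
let $\theta=\mu/m$. Since $r\geq2t$, we have $r\delta\to\infty$, and so
$k_b=r\{1+o(1)\}$ uniformly in $b$. For large $t$, therefore, $k_n\leq m$,
$k_{b+1}/k_b\geq1+\delta/2$, $\mu\geq t$, and $\beta_b/\theta=c\{1+o(1)\}<1$.

Mark each family independently with probability $\theta$. Each family has
$n+1$ true null hypotheses. Given the marks, all p-values $p_{ib}$ are
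independent, uniform on $(0,\theta)$ in marked families and uniform on
$(\theta,1)$ in the others. The families are independent, each p-value is
uniform on $(0,1)$, and the marks can be read from the p-values.

Let $b(\alpha)$ be the largest $b$ with $\beta_b\leq\alpha$, or 0 if there is
none. At level $\alpha$ the procedure tests only hypothesis $b(\alpha)$,
rejecting it if its p-value is at most $\alpha$. This controls the FWER.

Let $M$ be the number of marked families, $N_b=\#\{i:p_{ib}\leq\beta_b\}$ and
$Z_b=N_b/(ck_b)$. Only marked families are counted in $N_b$. Let $b^*$
maximize $Z_b$, and select $k_{b^*}$ families, taking marked families first.

\emph{Raising the level does not help.} Consider the events
\[
G_1=\{|M-\mu|\leq\mu/\log t\},\qquad
G_2=\{|Z_b-1|\leq\delta/5\text{ for all }b\}.
\]
By Chebyshev's inequality, $\Pr(G_1^c)\leq(\log t)^2/\mu=o(\eta)$. Each $N_b$
is binomial with mean $ck_b\geq t$, so Chernoff's bound gives
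$\Pr(G_2^c)\leq2(n+1)e^{-t\delta^2/75}=o(\eta)$.

On $G_1$ we have $M\leq r$, so all marked families are selected. On $G_2$ we
have $N_0\leq\cdots\leq N_n$, because
$(1+\delta/2)(1-\delta/5)\geq1+\delta/5$ for $\delta\leq1$. Any level
$A\geq cR/m=\beta_{b^*}$ has $b(A)\geq b^*$. So on $G_1\cap G_2$ it produces
errors in at least $N_{b(A)}\geq N_{b^*}$ selected families, and
\begin{equation}\label{maxZ}
\CS\geq c\max_bZ_b .
\end{equation}

\emph{The size of the maximum.} Fix $\varepsilon\in(0,1)$ and put
$y=(1-\varepsilon)\eta\sqrt{1-c}$. Given $M$, the $N_b$ are independent
binomial variables with parameters $M$ and $\beta_b/\theta$, and
$E(Z_b\mid M)=M/\mu$. Uniformly in $b$ and on $G_1$, the conditional variance
of $N_b$ is $t(1-c)\{1+o(1)\}$. The event $Z_b\geq M/\mu+y$ is therefore a
deviation of $\{1-\varepsilon+o(1)\}\sqrt{\log t}$ standard deviations. By the
Berry--Esseen theorem its conditional probability is at least
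\[
t^{-(1-\varepsilon)^2/2-o(1)}-O(t^{-1/2})=t^{-(1-\varepsilon)^2/2-o(1)} .
\]
There are $t^{1/2-o(1)}$ such events, and they are conditionally independent.
On $G_1$, the conditional probability that none occurs is thus at most
$\exp(-t^{\varepsilon/3})=o(\eta)$ for large $t$.

Together with (\ref{maxZ}), this shows that $\CS\geq c(1+y-|M/\mu-1|)$ outside
an event of probability $o(\eta)$. Since $E|M/\mu-1|\leq\mu^{-1/2}=o(\eta)$,
we obtain $E(\CS)\geq c\{1+y-o(\eta)\}$. The construction does not depend on
$\varepsilon$, so letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Benjamini, Y. and Bogomolov, M.} (2011) Adjusting for selection bias
in testing multiple families of hypotheses. arXiv:1106.3670. Published (2014)
as: Selective inference on multiple families of hypotheses. \textit{Journal of
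the Royal Statistical Society, Series B}, \textbf{76}, 297--318.

\textsc{Benjamini, Y. and Hochberg, Y.} (1995) Controlling the false discovery
rate: a practical and powerful approach to multiple testing. \textit{Journal
of the Royal Statistical Society, Series B}, \textbf{57}, 289--300.

\textsc{Benjamini, Y. and Yekutieli, D.} (2005) False discovery rate-adjusted
multiple confidence intervals for selected parameters. \textit{Journal of the
American Statistical Association}, \textbf{100}, 71--81.

\textsc{Blanchard, G. and Roquain, E.} (2008) Two simple sufficient conditions
for FDR control. \textit{Electronic Journal of Statistics}, \textbf{2},
963--992.

\textsc{Bogomolov, M.} (2021) Testing partial conjunction hypotheses under
dependency, with applications to meta-analysis. arXiv:2105.09032.

\textsc{Boucheron, S., Lugosi, G. and Massart, P.} (2013)
\textit{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
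Oxford University Press.

\textsc{Gao, Z., Hu, W. and Zhao, Q.} (2024) A constructive approach to
selective risk control. arXiv:2401.16651.

\textsc{Goeman, J.J. and Solari, A.} (2011) Multiple testing for exploratory
research. \textit{Statistical Science}, \textbf{26}, 584--597.

\textsc{Guo, W. and Rao, M.B.} (2008) On control of the false discovery rate
under no assumption of dependency. \textit{Journal of Statistical Planning and
Inference}, \textbf{138}, 3176--3188.

\textsc{Nguyen, D.T. and Fithian, W.} (2025) Controlling the false discovery
rate under a non-parametric graphical dependence model. arXiv:2506.24126.

\textsc{Stein, J.L., Hua, X., Lee, S. et al.} (2010) Voxelwise genome-wide
association study (vGWAS). \textit{NeuroImage}, \textbf{53}, 1160--1174.

\textsc{Su, W.J.} (2018) The FDR-linking theorem. arXiv:1812.08965.

\textsc{Xu, Z. and Ramdas, A.} (2023) More powerful multiple testing under
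dependence via randomization. arXiv:2305.11126.

\textsc{Xu, Z., Wang, R. and Ramdas, A.} (2022) Post-selection inference for
e-value based confidence intervals. arXiv:2203.12572.

\endgroup
\end{document}
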